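# A short proof of the polynomial-space algorithms for intersection graphs of fat objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Inamdar and Saurabh proved that many problems on intersection graphs of $n$ similarly sized fat objects in $\mathbb R^d$ can be solved in time $2^{O(n^{1-1/d})}$ and polynomial space. We give a short, self-contained proof. Separators are found by breadth-first search, and one sum of determinants handles all the connectivity problems. The algorithms are deterministic and need no geometric representation. They also solve Connected Dominating Set, which those authors left open.

## 1. Introduction

Fix $d\ge2$ and $\beta\ge1$. Throughout, $G=(V,E)$ is the intersection graph of $n$ subsets of $\mathbb R^d$, each containing a ball of radius $1$ and contained in a ball of radius $\beta$. Up to scaling, this is the definition of *similarly sized fat objects*. The objects need not be convex or connected, and the algorithms are not given them. Implied constants depend only on the fixed parameters.

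**Theorem 1.** *The following problems on $G$ can be solved deterministically in time $2^{O(n^{1-1/d})}$ and polynomial space:*

- *Independent Set, $r$-Dominating Set for fixed $r\ge1$, and Connected Dominating Set;*
- *Steiner Tree, Connected Vertex Cover, Feedback Vertex Set, and (Connected) Odd Cycle Transversal;*
- *Cycle Cover, Hamiltonian Cycle, and Hamiltonian Path.*

*The same holds for Weighted Independent Set, up to a factor polynomial in the length of the weights.*

Steiner Tree asks for a smallest connected vertex set containing a given terminal set $K$. Cycle Cover asks for the least number of vertex-disjoint cycles that cover $V$.

An *elimination forest*, or treedepth decomposition, of a graph is a rooted forest on its vertices in which every edge of the graph joins an ancestor to a descendant. Its *weighted depth* is the largest total vertex weight of a root-to-leaf path. We also reprove the structural theorem of [2].

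**Theorem 2.** *Fix $\kappa$, $\Delta$ and $0\le\gamma<1-1/d$. Suppose we are given a partition $\mathcal P$ of $V$ into connected classes, each a union of at most $\kappa$ cliques. Suppose the graph $G_{\mathcal P}$ obtained by contracting the classes has maximum degree at most $\Delta$. Give each class $P$ the weight $\log(1+|P|)$, or any nonnegative weight $O(|P|^\gamma)$. Then an elimination forest of $G_{\mathcal P}$ of weighted depth $O(n^{1-1/d})$ can be computed in time $2^{O(n^{1-1/d})}$ and polynomial space.*

### Previous work

De Berg et al. [1] obtained this running time for most of these problems, using superpolynomial space. Fomin et al. [2] proved Theorem 2, and proved Theorem 1 with three restrictions:

- the connectivity and cycle algorithms are randomized;
- the cycle and path algorithms need the geometric representation;
- Connected Dominating Set is excluded.

To my knowledge, theirs is the only earlier proof covering their whole list of problems. Other work improves individual ingredients. Kratsch [5] gives a faster randomized algorithm for Cycle Cover on elimination forests. Bergougnoux, Chekan and Stamoulis [6] prove a logical meta-theorem for unweighted treedepth. Nederlof et al. [7] derandomize polynomial-space Hamiltonicity on graphs with small separators, using isolation schemes and the rank-based approach. Marin, Raymond and Watrigant [8] solve Hamiltonian Cycle and Path on $G$ in time $2^{O(n^{1-1/d})}$ without the representation, using [1] and a theorem on spanning linkages in highly connected graphs.

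This paper concerns only the unconditional upper bounds. The lower bounds of [1], which assume the Exponential Time Hypothesis, play no role.

### What is new

The main contribution is the simpler proof, which also removes all three restrictions. It makes three replacements.

| Used in [2] | Used here |
|---|---|
| The weighted separator and treewidth theorems of [1], and a treewidth approximation algorithm | Breadth-first search from a subset of a net (Lemma 3) |
| The Isolation Lemma, four Cut&Count algorithms adapted from [3], and a separate recursion for domination | One sum of determinants, with rows and columns ordered so that the signs factor (Proposition 5) |
| A matching-based compression for Cycle Cover, followed by the algorithm of [4] | Some optimal cover is close to a greedy path cover (Lemma 7), so Proposition 5 applies |

No result from the cited papers is assumed. The only outside tools are elementary linear algebra and concavity.

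Several ideas are borrowed. The greedy partition in Section 2 and the bounds in Lemma 6 come from [1]. Choosing the lightest of many layers is classical [12]; see [14] for a recent version that uses the representation. Guessing the sides of a few representatives is in the spirit of Reed [13]. Determinants were used for deterministic connectivity algorithms, in exponential space, by Bodlaender et al. [9]. The recursion (3) below is standard and goes back to [11]. The uncrossing step in Lemma 7 is that of Ito and Kadoshita [10], also used in [2].

## 2. Cells and parts

Scale the objects by $\sqrt d$, so that each object $v$ contains a point $p(v)\in\mathbb Z^d$. There is an integer constant $D$ with $\|p(u)-p(v)\|_\infty\le D$ for every edge $uv$. The vertices with a common value of $p$ form a clique, which we call a *cell*. Cells appear only in the analysis.

The algorithm computes a maximal independent set $I$, whose members we call *sites*. It assigns every other vertex to an adjacent site. The *part* $V_i$ consists of the site $i$ and the vertices assigned to it. A cell contains at most one site, so:

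> **(∗)** Every ball of constant radius in $G$ meets $O(1)$ cells and contains $O(1)$ sites.

In particular, each part meets $O(1)$ cells, each cell meets $O(1)$ parts, and each cell is adjacent to $O(1)$ cells.

Let $m_i=|N[V_i]|$ be the size of the closed neighbourhood of $V_i$. All of $N[V_i]$ is within distance $2$ of $i$, so (∗) gives $\sum_i m_i=O(n)$.

## 3. Elimination forests

Call a graph $H$ *gridlike* if some map $q:V(H)\to\mathbb Z^d$ takes each value at most $c$ times and satisfies $\|q(u)-q(v)\|_\infty\le1$ on every edge. Here $c$ is a known constant, but $q$ is unknown. Subgraphs of gridlike graphs are gridlike.

For example, let $H_R$ be the graph on $I$ joining sites at distance at most $R$ in $G$. For constant $R$ it is gridlike: take $q=\lfloor p/(RD)\rfloor$ coordinatewise.

**Lemma 3.** *Let $H$ be a connected gridlike graph with $h$ vertices and nonnegative integer vertex weights of total $W$. In time $2^{O(h^{1-1/d})}$ times a polynomial, and in polynomial space, one can find a set $S$ of weight $O(W/h^{1/d})$ such that each component of $H-S$ has at most $(1-\frac1{4d})h$ vertices.*

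*Proof.* Put $\rho=\lfloor\frac16(h/2c)^{1/d}\rfloor$. If $\rho=0$, then $h=O(1)$ and we take $S=V(H)$. Otherwise $\rho=\Theta(h^{1/d})$.

Greedily choose a maximal set $T$ of vertices at pairwise distance greater than $\rho$ in $H$. The balls of radius $\lfloor\rho/2\rfloor$ around them are disjoint. Each has at least $\rho/2$ vertices, since $H$ is connected. Hence $|T|\le2h/\rho=O(h^{1-1/d})$.

The algorithm examines the layer
$$\{v:\operatorname{dist}_H(v,U)=t\}$$
for every nonempty $U\subseteq T$ and every integer $t\in[\rho,2\rho]$. It returns the lightest layer that satisfies the bound on component sizes. We show that for some $U$ all $\rho+1$ layers satisfy that bound. They are disjoint, so one of them has weight at most $W/\rho$.

Translate $q$ so that $0$ is a median of each coordinate. At most $c(6\rho)^d\le h/2$ vertices have $\|q\|_\infty<3\rho$. So one of the $2d$ functions $\pm q_1,\dots,\pm q_d$, call it $f$, satisfies $f\ge3\rho$ on at least $h/4d$ vertices. Also $f\le0$ on at least $h/2$ vertices.

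Take $U=\{u\in T:f(u)\le\rho\}$. Every vertex is within distance $\rho$ of $T$, and $f$ changes by at most $1$ along an edge. Therefore
$$f(v)\le0\ \Rightarrow\ \operatorname{dist}_H(v,U)\le\rho,\qquad f(v)\ge3\rho\ \Rightarrow\ \operatorname{dist}_H(v,U)\ge2\rho .$$
After layer $t$ is deleted, each component lies entirely at distance less than $t$ from $U$, or entirely at distance greater than $t$. In the first case it misses $\{f\ge3\rho\}$, and in the second it misses $\{f\le0\}$. ∎

**Lemma 4.** *Let $H$ be gridlike, with vertex masses $m_v\ge1$ of total $O(n)$. Give each vertex a nonnegative weight $O(m_v^\gamma)$, where $0\le\gamma<1-1/d$ is fixed. Then an elimination forest of weighted depth $O(n^{1-1/d})$ can be computed in time $2^{O(n^{1-1/d})}$ and polynomial space.*

This covers the weights $\log(1+m_v)$, which are $O(m_v^{1/4})$.

*Proof.* Round the weights up to integers. In each component, find $S$ by Lemma 3 and arrange it as a rooted path. Recursively build a forest for the rest of the component, and hang it below the last vertex of the path. This gives an elimination forest after $O(n)$ calls to Lemma 3.

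By concavity, any $h$ vertices have total weight $O(h(n/h)^\gamma)$. So the separator of an $h$-vertex component has weight $O(n^\gamma h^{1-1/d-\gamma})$. Along a root-to-leaf path, $h$ starts at $O(n)$ and decreases geometrically. Its exponent is positive, so these weights sum to $O(n^{1-1/d})$. ∎

*Proof of Theorem 2.* Choose a representative vertex in each class. A shortest path within a class has at most two vertices in each clique. Hence representatives of adjacent classes are within distance $4\kappa$ in $G$. A cell contains at most $\Delta+1$ representatives, because their classes are pairwise adjacent. So the map $\lfloor p/(4\kappa D)\rfloor$ on representatives shows that $G_{\mathcal P}$ is gridlike. Apply Lemma 4 with masses $|P|$. ∎

## 4. One algorithm

Suppose each site $i$ has a nonempty list of labels. A *labelling* $x$ chooses a label $x_i$ at every site. A quantity is *local at $i$* if it can be computed in polynomial time from the labels of the sites within constant distance of $i$ in $G$.

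An *encoding* consists of such lists, a subgraph $\Gamma(x)$ of $G$ for each labelling $x$, and a test at each site, with the following properties.

- **(E1)** The list at $i$ has $(1+m_i)^{O(1)}$ labels and can be generated in polynomial time.
- **(E2)** The test at $i$ is local at $i$. So are the vertices of $\Gamma(x)$ in $V_i$ and their incident edges.
- **(E3)** The vertices of $\Gamma(x)$ in $V_i$ induce a subgraph of $\Gamma(x)$ with at most $k$ components, for a constant $k$.

Let $\mu(a,b)$ be the least number of components of $\Gamma(x)$, over labellings $x$ that pass all tests and for which $\Gamma(x)$ has $a$ vertices and $b$ edges. Put $\mu(a,b)=\infty$ if there is no such labelling.

**Proposition 5.** *For any encoding, all values $\mu(a,b)$ can be computed deterministically in time $2^{O(n^{1-1/d})}$ and polynomial space.*

*Proof.* **Step 1: a sum of determinants.** In each part $V_i$, contract the components in (E3) to single nodes. Name them $(i,1),(i,2),\dots$ in order of their least vertices. The resulting simple graph has as many components as $\Gamma(x)$.

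Its Laplacian $L$ satisfies $w^{\mathsf T}Lw=\sum_{st}(w_s-w_t)^2$, where the sum is over its edges. So the eigenvalues $\lambda$ of $L$ are nonnegative, and the multiplicity of $0$ is the number of components. Thus
$$\det(L+y\,\mathrm{Id})=\prod_\lambda(y+\lambda)$$
has nonnegative coefficients, and its least exponent of $y$ is the number of components of $\Gamma(x)$.

Pad $L+y\,\mathrm{Id}$ with an identity block on the unused names. This gives a matrix $A(x)$ with the same determinant and exactly $k$ rows and $k$ columns at each site.

Let $g_i(x)=0$ if the test at $i$ fails. Otherwise let $g_i(x)=z_1^{a_i}z_2^{b_i}$, where $a_i$ is the number of vertices of $\Gamma(x)$ in $V_i$ and $b_i$ is the sum of their degrees in $\Gamma(x)$. Define
$$Z=\sum_x\det A(x)\prod_{i\in I}g_i(x)\ \in\ \mathbb Z[y,z_1,z_2].\tag{1}$$
Every summand has nonnegative coefficients. Hence $\mu(a,b)$ is the least $e$ such that $y^ez_1^az_2^{2b}$ occurs in $Z$. It suffices to compute $Z$ up to sign.

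**Step 2: factoring the signs.** Let $J_i$ be the set of sites within distance $R$ of $i$. By (E2), we can choose the constant $R\ge3$ so that $g_i$ and the rows of $A$ at $i$ are computable in polynomial time from the labels on $J_i$. These rows vanish outside the columns at sites of $J_i$, because adjacent parts have sites within distance $3$.

Use Lemma 4 to compute an elimination forest $F$ of $H_{2R}$ for the weights $\log(1+m_i)$. Call a set of sites a *chain* if it lies on one root-to-leaf path of $F$. Each $J_i$ is a clique of $H_{2R}$, hence a chain. Let $\ell(i)$ be its deepest member.

Fix a depth-first preorder of $F$. Number the rows and columns as follows, breaking ties arbitrarily:

- a row at site $i$ is sorted by the position of $i$;
- a column at site $j$ is sorted by the position of $\ell(j)$.

This multiplies every determinant in (1) by the same sign.

Let $\pi$ range over all maps, injective or not, that send each row at each site $i$ to a column at a site of $J_i$. The product $\prod_{s<t}\operatorname{sgn}(\pi(t)-\pi(s))$ over pairs of rows is the sign of $\pi$ if $\pi$ is a permutation, and is $0$ otherwise. The Leibniz formula therefore gives
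$$\pm Z=\sum_{x,\pi}\ \prod_i g_i(x)\ \prod_s A(x)_{s,\pi(s)}\ \prod_{s<t}\operatorname{sgn}\bigl(\pi(t)-\pi(s)\bigr).\tag{2}$$

*Claim: if rows $s<t$ are at sites $i,i'$ that are incomparable in $F$, then $\pi(s)<\pi(t)$.*

Let $j$ and $j'$ be the sites of $\pi(s)$ and $\pi(t)$. Since $j\in J_i$, we have $i\in J_j$, so $\ell(j)$ lies in the subtree rooted at $i$. Likewise $\ell(j')$ lies in the subtree rooted at $i'$. The first subtree entirely precedes the second in preorder. This proves the claim.

The sign factors of these pairs equal $1$, so we delete them from (2). Let $\xi_i$ consist of $x_i$ and the values of $\pi$ on the rows at $i$. The $\xi_i$ range independently over sets of size $(1+m_i)^{O(1)}$. Every remaining factor of (2) depends only on the $\xi_i$ along one chain.

**Step 3: evaluation.** Assign each factor to the deepest site of its chain, and let $\phi_i$ be the product of the factors assigned to $i$. Given the values of $\xi$ at the proper ancestors of $i$, define
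$$Z_i=\sum_{\xi_i}\ \phi_i\prod_{j\text{ child of }i}Z_j.\tag{3}$$
By induction and distributivity, $Z_i$ is the sum, over all choices of $\xi$ in the subtree of $i$, of the product of the $\phi_j$ in that subtree. So $\pm Z$ is the product of the $Z_i$ over the roots.

Evaluate (3) recursively, without storing tables. The summand at $i$ is evaluated once for each choice of $\xi$ on the path from the root to $i$. The number of these choices is
$$\prod_{j\text{ on the path}}(1+m_j)^{O(1)}=2^{O(n^{1-1/d})}.$$
The recursion has depth at most $n$. Each intermediate polynomial is a sum of $n^{O(n)}$ products of $n^{O(1)}$ factors of (2). It therefore has polynomial degree and coefficients of polynomial bit length. There are only three variables, so each arithmetic operation takes polynomial time and the total space is polynomial. ∎

## 5. Proof of Theorem 1

Call a vertex set *sparse* if it has $O(1)$ vertices in each part. By (∗), this is equivalent to having $O(1)$ vertices in each cell. For each problem, we show that some optimal solution differs from a known base set only sparsely. The labels then list the possible differences. All constants below can be computed from $d$ and $D$.

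### 5.1 Vertex problems

We regard the empty set as connected.

**Lemma 6.** *The following sets are sparse:*

1. *every set inducing a bipartite graph, in particular an independent set or a forest;*
2. *every minimum $r$-dominating set;*
3. *$X\setminus K$, for every minimum Steiner Tree solution $X$;*
4. *every minimum connected dominating set.*

*Proof.* (1) Such a set has at most two vertices in each cell.

(2) Fix a site $i$, and let $J$ be the set of the $O(1)$ sites within distance $3$ of $i$. Then $J$ dominates $N[V_i]$. A vertex within distance $r$ of $V_i$ is within distance $r-1$ of $N[V_i]$, and hence within distance $r$ of $J$. So if $X$ is $r$-dominating, then so is $(X\setminus V_i)\cup J$. Minimality gives $|X\cap V_i|\le|J|$.

(3) Let $X$ be any connected set. For each pair of cells joined by an edge of $G[X]$, choose one such edge. The ends of these edges form a sparse set $X_0$. Since cells are cliques, every $Y$ with $X_0\subseteq Y\subseteq X$ is connected. A minimum Steiner Tree solution therefore equals $X_0\cup K$.

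(4) Let $X$ be a minimum connected dominating set, and take $i$, $J$ and $X_0$ as above. Form $Y$ from $(X\setminus V_i)\cup X_0$ by adding one vertex of $X\cap N[j]$ for each $j\in J$. Then $Y$ is connected, so $Y\cup J$ is connected. It is also dominating, because $J$ dominates $N[V_i]$. Minimality gives $|X\cap V_i|\le|X_0\cap V_i|+2|J|=O(1)$. ∎

We encode a set $X\subseteq V$ using the base set $B$ in the table below. The label at $i$ is $X\cap V_i$. It ranges over the subsets of $V_i$ that differ from $B\cap V_i$ in at most the constant number of vertices given by Lemma 6. For the two odd cycle transversal problems, the label also gives a 2-colouring of the $O(1)$ vertices of $V_i\setminus X$. Put $\Gamma(x)=G[X]$.

| Problem | $B$ | Test at $i$ | Condition |
|---|---|---|---|
| Independent Set | $\emptyset$ | none | $\mu(a,0)<\infty$ |
| Feedback Vertex Set (the solution is $V\setminus X$) | $\emptyset$ | none | $\mu(a,b)=a-b$ |
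| $r$-Dominating Set | $\emptyset$ | every vertex of $V_i$ is within distance $r$ of $X$ | $\mu(a,b)<\infty$ |
| Connected Dominating Set | $\emptyset$ | $X$ dominates $V_i$ | $\mu(a,b)\le1$ |
| Steiner Tree | $K$ | $K\cap V_i\subseteq X$ | $\mu(a,b)\le1$ |
| Connected Vertex Cover | $V$ | every edge meeting $V_i$ meets $X$ | $\mu(a,b)\le1$ |
| Odd Cycle Transversal | $V$ | no edge of $G-X$ meeting $V_i$ is monochromatic | $\mu(a,b)<\infty$ |
| Connected Odd Cycle Transversal | $V$ | as in the previous row | $\mu(a,b)\le1$ |

Properties (E1) and (E2) are immediate. Property (E3) holds because $V_i$ is covered by $O(1)$ cliques.

In each row, the condition holds for some $b$ exactly when some encoded set $X$ of size $a$ is feasible. For the second row, recall that a graph with $a$ vertices and $b$ edges has at least $a-b$ components, with equality exactly for forests. By Lemma 6, an optimal $X$ is encoded; in the last three rows, apply part (1) to $V\setminus X$. So Proposition 5 solves all eight problems.

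For Weighted Independent Set, use the labels of the first row and run (3) with $\xi_i=x_i$ and with $(\max,+)$ in place of $(+,\times)$. There is one factor for each site $i$, and it depends only on the chain $J_i$. It equals $-\infty$ if a vertex of $X\cap V_i$ has a neighbour in $X$, and equals the weight of $X\cap V_i$ otherwise.

### 5.2 Cycles and paths

Cover each part greedily by disjoint paths: start at an unused vertex of the part, extend through unused vertices of the part until stuck, and repeat. The last vertices of the paths in one part are pairwise nonadjacent, so each part gets $O(1)$ paths. Now let $B$ be the set of edges of all these paths.

**Lemma 7.** *If $G$ has a cycle cover, then it has a minimum one $C$ such that the ends of the edges in the symmetric difference $C\triangle B$ form a sparse set. If $G$ has a Hamiltonian path, then it has one with the same property.*

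*Proof.* Call an edge *inner* if its ends lie in one cell, and *crossing* otherwise.

*Uncross.* Among the minimum cycle covers, or the Hamiltonian paths, choose $C_0$ with the fewest crossing edges. Orient each of its components. Suppose $u\to v$ and $u'\to v'$ are distinct arcs from a cell $Q$ to another cell $Q'$. Replace them by the inner edges $uu'$ and $vv'$. This either reverses a stretch of one component or merges two cycles, and both contradict the choice of $C_0$.

So each cell meets $O(1)$ crossing edges of $C_0$. Also, no cell contains two entire cycles, since they could be merged. Hence each cell meets $O(1)$ components of $C_0$.

*Shrink.* Mark the following vertices:

- the ends of all crossing edges of $C_0$;
- three vertices of each cycle, or both ends of the path;
- in each cell containing an edge of $C_0$, the ends of one such edge, called the *port* of the cell.

The set $M$ of marked vertices is sparse. Each maximal run of unmarked vertices along $C_0$ lies in one cell together with the two marked vertices flanking it, so we can bypass it by an edge. This leaves a cover of $M$ by the same number of cycles, or by one path. Every cell with an unmarked vertex has a port, and all ports survive.

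*Refill.* Deleting $M$ from the greedy paths leaves $O(1)$ paths in each part. Cut each of them after its last vertex that lies in the cell of its first vertex, and repeat on the remainder. The remainder avoids that cell, and a part meets $O(1)$ cells. So $V\setminus M$ is split into $O(1)$ *segments* per part. Each segment is a path, possibly a single vertex, with both ends in one cell.

Insert the segments one at a time. If a segment has ends $s,t$ and their cell has port $uv$, replace $uv$ by the edge $us$, the segment, and the edge $tv$. Let $us$ be the new port.

The result $C$ is a minimum cycle cover, or a Hamiltonian path, of $G$. An interior vertex of a segment has the same two edges in $C$ as in $B$. So every end of an edge of $C\triangle B$ is marked or is the end of a segment. These vertices form a sparse set. ∎

Assign each edge of $G$ to a part containing one of its ends, and let $E_i$ be the set of edges assigned to $V_i$. These edges lie within $N[V_i]$, so $|E_i|\le m_i^2$. By (∗), the solution in Lemma 7 satisfies $|(C\triangle B)\cap E_i|=O(1)$.

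Let the labels at $i$ be the subsets of $E_i$ that differ from $B\cap E_i$ in at most this many edges. Let $\Gamma(x)$ have vertex set $V$ and edge set $\bigcup_i x_i$. The test at $i$ is that all vertices of $V_i$ have degree at most $2$ in $\Gamma(x)$.

Properties (E1) and (E2) are immediate. Property (E3) holds because $\Gamma(x)$ contains all but $O(1)$ edges of the $O(1)$ greedy paths covering $V_i$.

A spanning subgraph of maximum degree at most $2$ is a cycle cover exactly when it has $n$ edges. It is a Hamiltonian path exactly when it is connected and has $n-1$ edges. By Lemma 7:

- the least number of cycles in a cycle cover is $\mu(n,n)$;
- $G$ has a Hamiltonian cycle if and only if $\mu(n,n)=1$;
- $G$ has a Hamiltonian path if and only if $\mu(n,n-1)=1$.

Proposition 5 computes these values, which completes the proof of Theorem 1. ∎

### 5.3 Two remarks

**Finding solutions.** To output a solution, fix the labels one site at a time, each time keeping a label that preserves the optimum. This takes polynomially many runs.

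**Connected Feedback Vertex Set.** This problem, also treated in [1], needs one small change. Take $B=V$ in Section 5.1, and carry out Step 1 for both $G[X]$ and $G-X$, with separate variables. Use the block-diagonal sum of the two matrices. Steps 2 and 3 apply with $2k$ rows per site and six variables. The resulting polynomial shows for which sizes $G[X]$ can be connected while $G-X$ is a forest.
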